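\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Every LEF group embeds in a locally stable LEF group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}
\maketitle

\begin{abstract}
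We prove that a countable group is locally embeddable into finite groups (LEF) if and only if it embeds in a two-generated sofic group which is locally stable in permutations. Every countable residually finite group embeds in a finitely generated residually finite locally stable group. The analogous statement for stability is false: only countably many Kazhdan groups embed in finitely generated sofic weakly stable groups. Consequently there is a continuum of residually finite groups which are locally stable but not weakly stable. Our groups are built from wreath products $\EL_N(R)\wr\Z$.
\end{abstract}

\section{Introduction}

A finitely generated group is \emph{stable} in permutations if its approximate actions on finite sets are close to true actions. A sofic group with this property is residually finite \cite{GR,AP}. Bradford \cite{Br} introduced the weaker property of \emph{local stability}, which asks only that each finite set of relations can be restored. A sofic locally stable group is LEF, and the main theorem of \cite{Br} (Theorem 1.6 there) gives a continuum of finitely generated groups which are locally stable but not weakly stable. Those groups are amenable. Willis \cite{Wi} has since shown that every countable group acting on a tree with locally finite vertex stabilizers is locally stable.

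The subgroups of these examples are quite restricted; in particular, none is an infinite Kazhdan group. Property (T) is indeed an obstacle, since an infinite sofic Kazhdan group is never stable \cite{BL}, nor even locally stable \cite{FGS}. We show that, nevertheless, LEF is the only restriction on a subgroup of a sofic locally stable group.

\subsection{Terminology and statement of results}

Let $\Gamma$ be a quotient of the free group $F$ on a finite set $S$, and call the elements of the kernel \emph{relators}. A finite $F$-set $X$ is a \emph{$\delta$-almost-solution} to a set $\cR$ of relators if each member of $\cR$ moves at most $\delta|X|$ points. It is a \emph{solution} if this holds with $\delta=0$.

\begin{defn}
The group $\Gamma$ is \emph{locally stable} if for every $\epsilon>0$ and every finite set $\cR_0$ of relators there are $\delta>0$ and a finite set $\cR_1$ of relators with the following property: any $\delta$-almost-solution $X$ to $\cR_1$ can be made a solution to $\cR_0$ by changing the action of each generator on at most $\epsilon|X|$ points. It is \emph{flexibly locally stable} if this holds when we may first add at most $\epsilon|X|$ points to $X$.
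\end{defn}

The first notion agrees with the original one by \cite[Proposition 2.7]{Br}; for the second see \cite{FGS}. Neither depends on $S$. The group $\Gamma$ is \emph{weakly stable} if every sofic approximation of $\Gamma$ can be turned into a sequence of actions of $\Gamma$ by changing each generator on a vanishing proportion of points. A sofic weakly stable group is residually finite \cite{AP}. Our main result is the following.

\begin{thm}\label{MainThm}
Let $H$ be a countable group.
\begin{itemize}
\item[(i)] $H$ is LEF if and only if it embeds in a two-generated sofic locally stable group. This group may be chosen not to be weakly stable.
\item[(ii)] $H$ is residually finite if and only if it embeds in a finitely generated residually finite locally stable group.
\end{itemize}
\end{thm}

There is a continuum of finitely generated LEF groups, and a countable group has only countably many finitely generated subgroups. So (i) implies Bradford's theorem. One might hope to replace local stability by stability in (ii), but this is impossible.

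\begin{thm}\label{ObstrThm}
Up to isomorphism, only countably many Kazhdan groups embed in finitely generated sofic weakly stable groups.
\end{thm}

The examples of \cite{Br} fail to be weakly stable because they are not residually finite. The two theorems together give examples for which there is no such reason.

\begin{coroll}\label{MainCor}
There is a continuum of pairwise nonisomorphic finitely generated residually finite locally stable groups, none of which embeds in a finitely generated sofic weakly stable group.
\end{coroll}

Theorem \ref{MainThm} rests on a new family of locally stable groups.

\begin{thm}\label{WreathThm}
There is an absolute constant $N_0$ such that $\EL_N(R)\wr\Z$ is locally stable for all $N\geq N_0$ and all finitely generated associative $\Ft$-algebras $R$.
\end{thm}

The proof has two parts. We first show that $\EL_N(R)$ is flexibly locally stable. The plan here is the one used by Thom \cite{Th} to prove that $\SL_d(\Z)$ is flexibly stable for $d\geq6$: make the Steinberg relations hold uniformly in their parameters, absorb the central defects into a finite group, and apply a theorem of Becker and Chapman \cite{BC}. Thom's construction needs the root subgroups to be finitely generated, which ours are not. The main new step is Proposition \ref{ExistProp}, where a linearity test prevents errors from accumulating. We also use ideas of Kun \cite{Ku}, Kun--Thom \cite{KT} and Alekseev--Thom \cite{AT} on approximations of Kazhdan groups. Our approximations need not be sofic, so we prove the versions we need.

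In the second part, the wreath product lets us remove the added points, by making the lamp group act trivially on a small set. As in Willis' treatment of finite lamp groups \cite{Wi}, we approximate the wreath product by groups acting on trees.

Section \ref{PrelimSect} collects the tools. Sections \ref{RowSect} and \ref{ELSect} treat $\EL_N(R)$, and Section \ref{WreathSect} treats wreath products. The embedding results are proved in Section \ref{EmbedSect}, and we close with some questions.

\section{Preliminaries}\label{PrelimSect}

\subsection{Notation}

Fix a non-principal ultrafilter on $\mathbb{N}$. Limits, ultraproducts, the symbol $o(\cdot)$ and the phrase ``for most $n$'' refer to it. An \emph{almost-action} of $\Gamma$ is a sequence $(X_n)$ of finite $F$-sets in which each relator moves $o(|X_n|)$ points. Two sequences of actions on the sets $X_n$ are \emph{close} if each generator acts in the same way on all but $o(|X_n|)$ points. We say \emph{flexibly close} if $o(|X_n|)$ points may be added first. By considering sequences of counterexamples, $\Gamma$ is (flexibly) locally stable provided that, for each finite $\cR_0$, every almost-action is (flexibly) close to a sequence of solutions to $\cR_0$.

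Rings are associative with $1$. The group $\EL_N(R)$ is generated by the elementary matrices $e_{ij}(a)$. The Steinberg group $\St_N(R)$ has generators $x_{ij}(a)$ and relations
\begin{gather*}
x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad [x_{ij}(a),x_{kl}(b)]=1\quad(k\neq j,\ l\neq i),\\
[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)\quad(i,j,l\text{ distinct}).
\end{gather*}
We write $d$ for the normalized Hamming metric and $|g|=d(g,1)$. We use two results on approximate homomorphisms.

\begin{thm}[{\cite[Theorem 1.2]{BC}}]\label{BCThm}
Let $\Gamma_n$ be amenable groups and let $f_n:\Gamma_n\to\Sym(X_n)$ satisfy $\sup_{g,h}d(f_n(gh),f_n(g)f_n(h))\to0$. After adding $o(|X_n|)$ fixed points, there are homomorphisms $f_n'$ with $\sup_g d(f_n(g),f_n'(g))\to0$.
\end{thm}

\begin{thm}[\cite{BLR}]\label{BLRThm}
Let $\phi$ be a map from a finite abelian group to an abelian group. If $\phi(f+f')=\phi(f)+\phi(f')$ for at least $19/20$ of all pairs $(f,f')$, then there is a unique homomorphism which agrees with $\phi$ on at least $9/10$ of its domain.
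\end{thm}

\subsection{Kazhdan groups}

If $\Gamma$ is Kazhdan (that is, has Property (T)) with finite generating set $S$, there is a constant $C$ such that, in every unitary representation,
\begin{equation}\label{TEqn}
\dist(\xi,\text{invariant vectors})\leq C\max_{s\in S}\|s\xi-\xi\|.
\end{equation}
Every element of $\Gamma$ then moves $\xi$ by at most twice this amount. By Shalom \cite{Sh}, finitely many relators of $\Gamma$ already define a Kazhdan group. We call any such finitely presented group a \emph{Kazhdan cover} of $\Gamma$.

\begin{thm}\label{EJThm}
Let $R$ be a finitely generated ring and $k\geq3$.
\begin{itemize}
\item[(i)] $\St_k(R)$ and $\EL_k(R)$ are Kazhdan.
\item[(ii)] If every elementary matrix moves a vector $\xi$ in a unitary representation of $\EL_k(R)$ by at most $\delta$, then $\xi$ is within $8k^2\delta$ of an invariant vector.
\item[(iii)] $\EL_k(R)\ltimes R^k$ is Kazhdan, for rows or for columns $R^k$.
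\end{itemize}
\end{thm}

\begin{proof}
Item (i) is \cite[Theorems 1.1 and 6.2]{EJ}. Divide the indices into three blocks. By \cite[Theorem 5.5 and proof of Theorem 1.1]{EJ}, the union of the six off-diagonal block subgroups has Kazhdan constant at least $1/8$. Each of its elements is a product of at most $k^2$ elementary matrices, which gives (ii). Item (iii) follows from (i) and the relative Property (T) of $(\EL_2(R)\ltimes R^2,R^2)$ \cite{Ka}.
\end{proof}

\subsection{Ultraproducts}

Let $M$ be the metric ultraproduct of metric spaces $M_n$ of diameter at most $1$. It is complete. A subset of $M$ is \emph{internal} if it consists of the classes of all sequences in some subsets $M_n'\subseteq M_n$. A map or real function is \emph{internal} if it is induced by a sequence of maps. Internal sets are closed. Images of internal sets under internal maps are internal, and so are suprema of internal functions over internal sets. Sets with no given metric carry the discrete one, and $A^*$ denotes the ultrapower of $A$.

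\begin{lem}\label{InternalLem}
Let $\Delta\geq0$ be an internal function on an internal set $M'$, with nonempty zero set $M''$. If $\dist(x,M'')\leq C\Delta(x)$ whenever $\Delta(x)$ is below a fixed positive constant, then $M''$ is internal.
\end{lem}

\begin{proof}
Increasing $C$, we may assume that the inequality holds throughout $M'$. Fix $k$. For most $n$, every $x\in M_n'$ is within $C\Delta_n(x)+1/k$ of some $y\in M_n'$ with $\Delta_n(y)\leq1/k$, since a sequence of counterexamples would contradict the hypothesis. Let $k(n)\leq n$ be the largest $k$ for which this holds. Then $k(n)\to\infty$, and the sets $\{y\in M_n':\Delta_n(y)\leq1/k(n)\}$ define $M''$.
\end{proof}

\begin{lem}\label{DiscreteLem}
Let the $M_n$ be finite groups with bi-invariant metrics. Let $\Gamma\leq M$ be an internal subgroup in which distinct elements are at distance at least $c>0$. There are finite groups $\Gamma_n$ and maps $f_n:\Gamma_n\to M_n$, with
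$\sup_{g,h}d(f_n(gh),f_n(g)f_n(h))\to0$,
which identify the ultraproduct of the discrete groups $\Gamma_n$ with $\Gamma$. Internal endomorphisms of $\Gamma$ are induced by endomorphisms of the $\Gamma_n$.
\end{lem}

\begin{proof}
Let the sets $M_n'$ define $\Gamma$. There are $\epsilon_n\to0$ such that any two elements of $M_n'$ are at distance at most $\epsilon_n$ or at least $c-\epsilon_n$, and their product is within $\epsilon_n$ of $M_n'$. So for most $n$, being within $c/2$ is an equivalence relation on $M_n'$, and multiplication induces an operation on the set $\Gamma_n$ of classes. Let $f_n$ choose representatives. An internal self-map of $\Gamma$ likewise induces self-maps of the $\Gamma_n$. The group axioms and the homomorphism property pass to most $n$ by \L o\'s's theorem.
\end{proof}

\begin{lem}\label{ThresholdLem}
Let $\phi_n$ be real functions on finite sets, with $\|\phi_n\|_2^2=O(w_n)$. There is $\tau\in(1/2,2/3)$ such that
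$|\{\phi_n>\tau\}\triangle\{\phi_n'>\tau\}|=o(w_n)$
whenever $\|\phi_n-\phi_n'\|_2^2=o(w_n)$. Moreover $|\{\phi_n>\tau\}\triangle B|\leq9\|\phi_n-1_B\|_2^2$ for every set $B$.
\end{lem}

\begin{proof}
Take a continuity point of the monotone function $\tau\mapsto\lim|\{\phi_n>\tau\}|/w_n$. For each $\eta>0$, the first symmetric difference lies in $\{|\phi_n-\tau|\leq\eta\}\cup\{|\phi_n-\phi_n'|\geq\eta\}$. On the second we have $|\phi_n-1_B|\geq1/3$.
\end{proof}

Given finite sets $X_n$, let $\cS$ be the metric ultraproduct of the groups $\Sym(X_n)$. An almost-action of $\Gamma$ defines a homomorphism $\Gamma\to\cS$. The group $\cS$ acts on the probability algebra of sequences of subsets of $X_n$, taken modulo $o(|X_n|)$ points. We call its members \emph{sets} and write $\mu$ for the measure. An almost-action is \emph{ergodic} if every invariant set has measure $0$ or $1$.

Let $\mathcal{H}$ be the Hilbert space completion of the sequences of $X_n\times X_n$ matrices bounded in operator norm, for $\|T\|^2=\lim|X_n|^{-1}\sum_{x,y}|T_n(x,y)|^2$. The group $\cS$ acts isometrically on both sides of $\mathcal{H}$, and $\|g-h\|^2=2d(g,h)$ for $g,h\in\cS$. The next Lemma is a form of the correction arguments of \cite{KT,AT}.

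\begin{lem}\label{AverageLem}
\begin{itemize}
\item[(i)] Let $\Gamma$ be Kazhdan with finite generating set $S$. There is $C$ with the following property. Let $\rho_0,\rho_1:\Gamma\to\cS$ be homomorphisms with $\rho_0$ ergodic, and let $g\in\cS$ satisfy $\epsilon:=\max_{s\in S}d(\rho_1(s)g,g\rho_0(s))<1/C$. Then $\rho_1=h\rho_0h^{-1}$ for some $h\in\cS$ with $d(g,h)\leq C\epsilon$.
\item[(ii)] Let $P\trianglelefteq\Lambda\leq\cS$ and let $\fA$ be the algebra of $P$-invariant sets. Let $C(\Lambda)$ be the group of elements which commute with $\Lambda$ and preserve every set in $\fA$. Then for all $g\in\cS$,
\[
\dist(g,C(\Lambda))\leq72\Big(\sup_{\lambda\in\Lambda}d(\lambda g,g\lambda)+\sup_{B\in\fA}\mu(gB\triangle B)\Big).
\]
\end{itemize}
\end{lem}

\begin{proof}
In (i), let $\Gamma$ act on $\mathcal{H}$ by $T\mapsto\rho_1(\gamma)T\rho_0(\gamma)^{-1}$. By (\ref{TEqn}), the orbit of $g$ stays within squared distance $O(\epsilon)$ of $g$. In (ii), let $u_B$ be the diagonal matrix $1-2\cdot1_B$, and let the group $\{\lambda u_B:\lambda\in\Lambda,B\in\fA\}$ act by conjugation. The orbit of $g$ stays within squared distance $8$ times the bracketed sum.

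In both cases let $T$ be the point of least norm in the closed convex hull of the orbit. It is invariant, and it is represented by real matrices whose rows and columns have $\ell^1$-norm at most $1$. Let $\tau$ be given by Lemma \ref{ThresholdLem}. The entries exceeding $\tau$ define a partial bijection $h$, which is invariant under the permutations in question and agrees with $g$ off a set of measure at most $9\|T-g\|^2$.

In (i) the domain of $h$ is $\rho_0$-invariant and non-null, so $h\in\cS$. In (ii) the entries of $T$ between $B$ and its complement vanish for each $B\in\fA$, so the same holds for $h$. The domain of $h$ is $\Lambda$-invariant, hence lies in $\fA$, and so $h$ maps it onto itself. Extend $h$ by the identity.
\end{proof}

The following is Kun's decomposition \cite{Ku}, for arbitrary almost-actions.

\begin{lem}\label{KunLem}
Every almost-action $(X_n)$ of a Kazhdan group is close to one in which $X_n$ is the disjoint union of $o(|X_n|)$ fixed points and of $F$-sets $Y_{n,i}$, such that every sequence $(Y_{n,i(n)})$ is an ergodic almost-action.
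\end{lem}

\begin{proof}
For a subset $B$ of a finite $F$-set $X$, put $b(B)=\sum_{s\in S}|sB\setminus B|$. Let $X^{(r)}$ be the set of points fixed by all relators of length at most $r$. With $C$ as in (\ref{TEqn}), put $c=1/(200C^2)$. We claim that for every $\eta>0$ there is $r$ with the following property: if $\emptyset\neq B\subseteq X^{(r)}$ and $b(B)\leq c|B|$, then some $B'\subseteq X$ satisfies $|B'\triangle B|\leq|B|/10$ and $b(B')\leq\eta|B|$.

Otherwise, take counterexamples $B_r\subseteq X_r^{(r)}$. Form the ultraproduct of the spaces $\ell^2(X_r)$, scaled so that $\xi=(1_{B_r})$ is a unit vector. All relators fix $\xi$, so the Kazhdan group acts on the closed span of $F\xi$. Hence there is a real invariant vector $(\phi_r)$ at squared distance at most $2cC^2=1/100$ from $\xi$. The sets $\{\phi_r>\tau\}$ of Lemma \ref{ThresholdLem} give a contradiction.

Fix $\eta$, $r$ and $X$, and construct disjoint sets $Y_1,Y_2,\ldots$ as follows. Choose a smallest nonempty $B_i\subseteq X^{(r)}\setminus\bigcup_{j<i}Y_j$ with $b(B_i)\leq c|B_i|$, and put $Y_i=B_i'\setminus\bigcup_{j<i}Y_j$. Stop when there is no such $B_i$, and let $W$ be what remains of $X$. We have $0.9|B_i|\leq|Y_i|\leq1.1|B_i|$. An edge leaving some $Y_i$ enters or leaves some $B_j'$, so $\sum_ib(Y_i)\leq3\eta|X|$. By the stopping rule,
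\[
c\,|W\cap X^{(r)}|\leq b(W\cap X^{(r)})\leq3\eta|X|+|S|\,|X\setminus X^{(r)}|.
\]
By minimality of $B_i$, every $D\subseteq Y_i\cap X^{(r)}$ with $|D|\leq|Y_i|/2$ satisfies $b(D)\geq c|D|$.

Apply this to $X_n$, with $\eta\to0$ and $r\to\infty$ so slowly that $|X_n\setminus X_n^{(r)}|=o(|X_n|)$. By Markov's inequality, after moving sets $Y_i$ of total size $o(|X_n|)$ into $W$, we have $b(Y_i)+|Y_i\setminus X_n^{(r)}|=o(|Y_i|)$ uniformly in $i$. Complete each generator to a permutation of each $Y_i$, and let it act trivially on $W$. Any choice of the $Y_i$ is then an almost-action, and it is ergodic by the bound on $b(D)$.
\end{proof}

\section{Uniform extensions of row subgroups}\label{RowSect}

Let $A=\Ft\langle a_1,\ldots,a_d\rangle$ be a free algebra and put $\Theta=\{1,a_1,\ldots,a_d\}$. For $J\subseteq\{1,\ldots,N\}$ with $|J|\geq3$, let $E_J\leq\EL_N(A)$ be the copy of $\EL_{|J|}(A)$ on the indices $J$. It is generated by the $e_{kl}(\theta)$ with $k,l\in J$ and $\theta\in\Theta$. For $i\notin J$, identify the group $V_{i,J}$ generated by the $e_{ij}(A)$, $j\in J$, with the group $A^J$ of row vectors, with basis $(e_j)$. Then $g^{-1}vg$ is the row vector $vg$, for $g\in E_J$.

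A homomorphism to $\cS$ controls only one fixed element of $A^J$ at a time. We want to control all of them at once, which amounts to extending it to $(A^*)^J$. We first show that there is at most one way to do so.

\begin{propn}\label{UniqueProp}
Let $|J|\geq3$. For each generator $s$ of $E_J$ let $u_s\in\cS$. Let $\alpha,\beta:(A^*)^J\to\cS$ be internal homomorphisms with $u_s^{-1}\alpha(v)u_s=\alpha(vs)$ and $u_s^{-1}\beta(v)u_s=\beta(vs)$ for all $s$ and $v$. If $\alpha=\beta$ on $A^J$, then $\alpha=\beta$.
\end{propn}

\begin{proof}
Put $V=A^J$. Since sequences in $V$ may be chosen arbitrarily, the maps $\alpha_n,\beta_n:V\to\Sym(X_n)$ are additive and equivariant up to errors which tend to $0$ uniformly. By Theorem \ref{BCThm} we may assume that they are homomorphisms. Let $V$ act on $X_n\times X_n$ matrices by $\pi(v)T=\alpha_n(v)T\beta_n(v)^{-1}$, and decompose the identity matrix as a finite sum $I=\sum_\chi\xi_\chi$ of eigenvectors, indexed by characters of $V$. We have
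\[
\sup_v\|u_s^{-1}(\pi(v)I)u_s-\pi(vs)I\|\to0.
\]
Squaring and averaging over a suitable finite quotient of $V$, orthogonality of characters gives $\sum_\chi\|u_s^{-1}\xi_\chi u_s-\xi_{\chi\circ s^{-1}}\|^2\to0$.

The group $E_J\ltimes V$ acts on $\ell^2(\widehat V)$, with $E_J$ permuting the characters and $V$ acting by multiplication. We have just shown that the unit vectors $\eta_n=(\|\xi_\chi\|)_\chi$ are asymptotically $E_J$-invariant. Also $\|v\eta_n-\eta_n\|=\|\alpha_n(v)-\beta_n(v)\|$, which tends to $0$ for each fixed $v$. By Theorem \ref{EJThm} (iii) and (\ref{TEqn}), it tends to $0$ uniformly in $v$.
\end{proof}

\begin{propn}\label{ExistProp}
There is an absolute constant $m$ with the following property. Let $N\geq m+4$, $|J|=m$ and $i\notin J$, and let $\sigma:\EL_N(A)\to\cS$ be a homomorphism. Then there is an internal homomorphism $\alpha:(A^*)^J\to\cS$ which agrees with $\sigma$ on $V_{i,J}$ and satisfies $\sigma(g)^{-1}\alpha(v)\sigma(g)=\alpha(vg)$ for all $g\in E_J$.
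\end{propn}

The proof occupies the rest of this Section. We number the indices so that $J=\{1,\ldots,m\}$, and write $E=E_J$ and $V=V_{i,J}$.

\subsection{Reduction to an abelian group}

Let $M$ be the complement of $J\cup\{i\}$, so that $|M|\geq3$. Let $P$ be generated by the $e_{kl}(A)$ with $k\notin J$ and $l\neq i$. It is block upper triangular for the order $i,M,J$, with diagonal blocks $1,E_M,1$. The group $V$ is central in $P$, and $E$ normalizes $P$. Put $Q=P\rtimes E$.

The group $P$ is Kazhdan. Indeed, $E_M$ together with one row $e_{iM}(A)$ or one column $e_{Mj}(A)$ generates a Kazhdan group, by Theorem \ref{EJThm} (iii). Every element of $P$ is a product of boundedly many elements of these groups, because $e_{ij}(a)=[e_{il}(a),e_{lj}(1)]$ for $l\in M$. Hence $Q$ is Kazhdan too.

We prove the Proposition for every almost-action of $Q$. For a finite set $X$ on which the generators of $Q$ act, let $\err(X)$ be the infimum, over maps $\alpha:V\to\Sym(X)$, of the largest of the numbers
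\[
d(\alpha(v+w),\alpha(v)\alpha(w)),\qquad d(s^{-1}\alpha(v)s,\alpha(vs)),\qquad d(\alpha(e_j),e_{ij}(1)).
\]
Here $v,w\in V$, $j\in J$, and $s$ runs over the generators of $E$; elements of $Q$ act through fixed words. Since $V$ is generated by the $E$-orbits of the $e_j$, the conclusion of the Proposition is equivalent to $\err(X_n)\to0$. The value of $\err$ on a disjoint union is at most its maximum on the parts. Choosing the worst $Y_{n,i}$ in Lemma \ref{KunLem}, \emph{we may assume that $\sigma:Q\to\cS$ is ergodic.}

Let $\fA$ be the algebra of $P$-invariant sets, on which $E$ now acts ergodically. By (\ref{TEqn}), every set $B$ is within $O(\max_s\mu(sB\triangle B))$ of $\fA$, where $s$ runs over generators of $P$: take a level set of a nearby invariant function. So $\fA$ is internal by Lemma \ref{InternalLem}. In the notation of Lemma \ref{AverageLem} (ii), put
\[
Z_0=C(\sigma(P)),\qquad Z=C(\sigma(P)Z_0).
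\]
By that Lemma, (\ref{TEqn}) and Lemma \ref{InternalLem}, first $Z_0$ and then $Z$ is internal. The group $Z$ is the centre of $Z_0$, and contains $\sigma(V)$. We write it additively, with $E$ acting on the right by $z\cdot g=\sigma(g)^{-1}z\sigma(g)$. Supports of elements of $Z$ lie in $\fA$. If $z\in Z$ and $D\in\fA$, then the restriction $z|_D$, extended by the identity, lies in $Z$.

Let $E_1\leq E$ be generated by the $e_{kl}(A)$ with $k\neq1$. It is isomorphic to $\EL_{m-1}(A)\ltimes A^{m-1}$, so it is Kazhdan. Its fixed subgroup in $Z$ is $Z_1=C(\sigma(E_1P)Z_0)$, which is internal for the same reasons as before. Every element of $E_1$ is an element of $\EL_{m-1}(A)$ times $m-1$ elementary matrices. So Theorem \ref{EJThm} (ii), applied in $\mathcal{H}$, and Lemma \ref{AverageLem} (ii) give an absolute constant $C_0\geq1$ with
\begin{equation}\label{ProjEqn}
\dist(z,Z_1)\leq C_0m^4\sup_{k\neq1,\,l,\,a}|z\cdot e_{kl}(a)-z|\qquad(z\in Z).
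\end{equation}

\subsection{A linearity test}

Let $L=\SL_m(\Ft)\leq E$. The stabilizer of $e_1$ in $L$ lies in $E_1$. So for $z\in Z_1$ and $0\neq f\in\Ft^m$ we may define $z_f=z\cdot g$, where $g\in L$ and $e_1g=f$. Put $z_0=0$. We have
\begin{equation}\label{FixEqn}
z_f\cdot e_{kl}(a)=z_f\qquad\text{whenever }f_k=0.
\end{equation}
Indeed, for $f\neq0$ we may choose $g$ so that its $k$th column is the second basis vector. Then $ge_{kl}(a)g^{-1}$ is a product of matrices $e_{2j}(\ast)$, and lies in $E_1$.

Put $\lambda=2^{15-m}m^4$, and \emph{fix $m\geq6$ so large that} $6400\,C_0m^4\lambda\leq1/6$.

\begin{lem}\label{VarLem}
For each linearly independent pair $f,f'\in\Ft^m$ let $B(f,f')\in\fA$ have measure $\epsilon$. Suppose that $B(fg,f'g)=g^{-1}B(f,f')$ for $g\in L$, and that $B(f,f')$ is invariant under $e_{kl}(A)$ whenever $f_k=f_k'=0$. Let $\rho$ be the average of the indicator functions of these sets. Then $\mu\{\rho\geq\tau\}\leq4\lambda\epsilon/\tau^2$ for all positive $\tau\geq2\epsilon$.
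\end{lem}

\begin{proof}
Let $\rho_k$ be the average over the pairs with $f_k=f_k'=0$. Since $L$ is transitive on independent quadruples, $\mu(B(f,f')\cap B(h,h'))$ takes a single value $\gamma$ on them. Two random pairs, each drawn from all pairs or from those in a hyperplane, fail to form an independent quadruple with probability at most $9/(2^{m-1}-1)\leq q:=2^{5-m}$. So $\langle\rho,\rho\rangle$, $\langle\rho,\rho_k\rangle$ and $\langle\rho_k,\rho_k\rangle$ are all within $q\epsilon$ of $\gamma$, whence $\|\rho-\rho_k\|^2\leq4q\epsilon$.

As $e_{kl}(A)$ fixes $\rho_k$, every elementary matrix moves $\rho$ by at most $4\sqrt{q\epsilon}$. By Theorem \ref{EJThm} (ii) and ergodicity, $\|\rho-\epsilon\|^2\leq\lambda\epsilon$. Now apply Chebyshev's inequality.
\end{proof}

For $z\in Z_1$ put $\epsilon(z)=|z_{e_1}+z_{e_2}-z_{e_1+e_2}|$, and let $\fM$ be the subgroup on which $\epsilon$ vanishes. For $z\in\fM$ the map $f\mapsto z_f$ is additive on independent pairs. Comparing the pairs $(f,f')$ and $(f+f',f')$ gives $2z_{f'}=0$, so this map is a homomorphism.

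\begin{lem}\label{TestLem}
The group $\fM$ is internal, and $|z|>1/4$ for $0\neq z\in\fM$.
\end{lem}

\begin{proof}
Let $z\in\fM$ with $|z|\leq1/4$, and apply Lemma \ref{VarLem} to $B(f,f')=\supp z_f$. A nonzero homomorphism is nonzero on at least half of its domain, so $\rho\geq1/2$ on $\supp z$. Thus $|z|\leq16\lambda|z|$, and $z=0$.

Now let $z\in Z_1$ with $\epsilon=\epsilon(z)\leq1/80$. We shall find $z'\in Z_1$ with $|z'-z|\leq4\epsilon$ and $\epsilon(z')\leq\epsilon/2$. Iteration and completeness then give $\dist(z,\fM)\leq8\epsilon$, and Lemma \ref{InternalLem} finishes the proof.

By (\ref{FixEqn}), Lemma \ref{VarLem} applies to $B(f,f')=\supp(z_f+z_{f'}-z_{f+f'})$. So the $L$-invariant set $\Omega=\{\rho\geq1/40\}$ has measure at most $6400\lambda\epsilon$. Consider the atoms $D$ of the finite algebra generated by the $B(f,f')$. If $D$ lies outside $\Omega$, then $f\mapsto z_f|_D$ fails to be additive on a proportion at most $1/40+2^{-m}\leq1/20$ of all pairs. Let $f\mapsto\hat z_f|_D$ be the homomorphism given by Theorem \ref{BLRThm}, and put $\hat z_f=0$ on $\Omega$. Then $f\mapsto\hat z_f$ is a homomorphism $\Ft^m\to Z$, which is $L$-equivariant by uniqueness. Write $\hat z=\hat z_{e_1}$. On each atom outside $\Omega$,
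\begin{equation}\label{VoteEqn}
\hat z=z_{e_1+f'}-z_{f'}\qquad\text{for at least $4/5$ of all }f'.
\end{equation}
If $\hat z\neq z$ on such an atom, then the atom lies in $B(e_1,f')$ for at least half of the $f'\notin\{0,e_1\}$. Therefore $|\hat z-z|\leq2\epsilon+\mu(\Omega)\leq3\epsilon$.

Let $g=e_{kl}(a)$ with $k\neq1$. By (\ref{FixEqn}), the right side of (\ref{VoteEqn}) is fixed by $g$ when $f_k'=0$. On each atom outside $\Omega$, the equality (\ref{VoteEqn}) holds for at least $3/5$ of these $f'$, so any two such atoms have one in common. It follows that $\hat z\cdot g=\hat z$ off $\Omega\cup g^{-1}\Omega$. By (\ref{ProjEqn}) and the choice of $m$, we have $\dist(\hat z,Z_1)\leq\epsilon/3$; with $m$ increased once and for all so that $6400\,C_0m^4\lambda\leq1/18$, we even have $\dist(\hat z,Z_1)\leq\epsilon/9$. Choose $z'\in Z_1$ with $|z'-\hat z|\leq\epsilon/6$. By $L$-equivariance, $|z_f'-\hat z_f|\leq\epsilon/6$ for every $f$. Since $f\mapsto\hat z_f$ is additive, $\epsilon(z')\leq\epsilon/2$, and $|z'-z|\leq4\epsilon$.
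\end{proof}

\subsection{The module structure}

\begin{proof}[Proof of Proposition \ref{ExistProp}]
For $z\in\fM$ write $z_j=z_{e_j}$. For $a\in A$ and $j\neq l$ put
\[
y_l(a)=z_j\cdot e_{jl}(a)-z_j,
\]
so that $y_l(1)=z_l$. For distinct $j,k,l$ we have
\begin{equation}\label{CommEqn}
e_{jk}(a)e_{kl}(b)=e_{kl}(b)e_{jk}(a)e_{jl}(ab).
\end{equation}
Applying this to $z_j$ with $a=1$, and using (\ref{FixEqn}), shows that $y_l(b)$ does not depend on $j$. If $p\neq l$, choose $j\notin\{p,q,l\}$. Then $e_{pq}(A)$ fixes $z_j$ and commutes with $e_{jl}(a)$, so it fixes $y_l(a)$. Hence $y_l$ is additive in $a$. Applying (\ref{CommEqn}) to $z_j$ for general $a$ now gives
\begin{equation}\label{ModEqn}
y_k(a)\cdot e_{kl}(b)=y_k(a)+y_l(ab).
\end{equation}
Taking $b=1$, we see that $f\mapsto\sum_lf_ly_l(a)$ is an $L$-equivariant homomorphism. So $za:=y_1(a)$ lies in $\fM$, and $(za)_l=y_l(a)$. By (\ref{ModEqn}) this makes $\fM$ a right $A$-module, and the map
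\[
\fM^J\to Z,\qquad(z^{(j)})_{j\in J}\mapsto\sum_j(z^{(j)})_j
\]
is an $E$-equivariant homomorphism. The element $z^0=\sigma(e_{i1}(1))$ lies in $\fM$, and $(z^0a)_j=\sigma(e_{ij}(a))$.

By Lemmas \ref{TestLem} and \ref{DiscreteLem}, $\fM$ is an ultraproduct of finite $\Ft$-vector spaces $\fM_n$. Multiplication by each of $a_1,\ldots,a_d$ is internal, so it is induced by endomorphisms of the $\fM_n$. Since $A$ is free, these make each $\fM_n$ an $A$-module. Thus the $A$-module structure on $\fM$ extends to an internal $A^*$-module structure, and $\alpha(v)=\sum_j(z^0v_j)_j$ has the required properties.
\end{proof}

\section{Flexible local stability of elementary groups}\label{ELSect}

Put $N_0=m+4$, with $m$ as in Proposition \ref{ExistProp}.

\begin{thm}\label{ELThm}
If $N\geq N_0$ and $R$ is a finitely generated $\Ft$-algebra, then $\EL_N(R)$ is flexibly locally stable.
\end{thm}

By Lemma \ref{KunLem}, applied once more with the worst choice of components, it suffices to correct ergodic almost-actions. Fix one, write $R$ as a quotient of $A$, and let $\sigma:\EL_N(A)\to\cS$ be the resulting ergodic homomorphism. An element of $\cS$ which commutes with the image of $\sigma$ has invariant support, so it is trivial or has $|\cdot|=1$.

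\begin{lem}\label{SteinLem}
There are internal maps $x_{ij}:A^*\to\cS$ which satisfy the Steinberg relations, with $x_{ij}(a)=\sigma(e_{ij}(a))$ for $a\in A$.
\end{lem}

\begin{proof}
Let $\alpha_{i,J}$ be given by Proposition \ref{ExistProp}, and put $x_{ij}(a)=\alpha_{i,J}(ae_j)$ for some $J\ni j$. By Proposition \ref{UniqueProp}, $\alpha_{i,J}$ and $\alpha_{i,J'}$ agree on $(A^*)^{J\cap J'}$ when $|J\cap J'|\geq3$. Exchanging one index at a time, we see that $x_{ij}$ does not depend on $J$. Additivity and equivariance of the $\alpha_{i,J}$ give the first Steinberg relation, the second when $k=i$, and the second and third when $b\in A$.

For a set $T$ of three indices and $k\notin T$, write $\alpha_{k,T}(v)=\prod_{l\in T}x_{kl}(v_l)$. Let $a\in A^*$ and $i,j\notin T$. Then $x_{ij}(a)$ commutes with $\sigma(E_T)$. If $k\neq i,j$, it also commutes with $\sigma(V_{k,T})$. Proposition \ref{UniqueProp}, applied to $\alpha_{k,T}$ and its conjugate by $x_{ij}(a)$, shows that $x_{ij}(a)$ commutes with $x_{kl}(A^*)$ for all $l\notin\{i,j,k\}$. The case $l=j$ follows, because $x_{kj}(b)=[x_{kp}(b),x_{pj}(1)]$ for a new index $p$. This proves the second relation. For the third, apply Proposition \ref{UniqueProp} to
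\[
v\mapsto x_{ij}(a)\alpha_{j,T}(v)x_{ij}(a)^{-1}\qquad\text{and}\qquad v\mapsto\alpha_{i,T}(av)\alpha_{j,T}(v).
\]
Both maps are $E_T$-equivariant internal homomorphisms, and they agree on $A^T$.
\end{proof}

By the Steinberg relations, $I=\{a\in A^*:x_{ij}(a)=1\}$ is an ideal which does not depend on $i,j$, and $|x_{ij}(a)|\leq8|x_{12}(a)|$. Put $\bar R=A^*/I$.

\begin{lem}\label{RingLem}
The ring $\bar R$ is an ultraproduct of finite quotients $R_n=A/I_n$.
\end{lem}

\begin{proof}
Adjoin a free variable $y$ to $A$. For $a\in A^*$, the substitutions $y\mapsto0$ and $y\mapsto a$ give homomorphisms $\rho_0,\rho_1:\St_N(A\langle y\rangle)\to\cS$. They differ by at most $8|x_{12}(a)|$ on the standard generators, and $\rho_0$ is ergodic. By Lemma \ref{AverageLem} (i) there is $c>0$ such that, if $|x_{12}(a)|<c$, then $\rho_1=h\rho_0h^{-1}$ with $|h|<1$. Such an $h$ commutes with the image of $\sigma$, so $h=1$ and $a\in I$.

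Let the maps $x_{12,n}$ induce $x_{12}$. It follows that $I$ is the ultraproduct of the sets $I_n=\{a\in A:|x_{12,n}(a)|<c/2\}$, which are therefore ideals for most $n$. For most $n$, the equality $x_{12,n}(a)=x_{12,n}(b)$ implies $a-b\in I_n$. So $I_n$ has finite index.
\end{proof}

We now work in $\GL_N(\bar R)\times\cS$, which is the ultraproduct of the groups $\GL_N(R_n)\times\Sym(X_n)$ with the maximum of the discrete and Hamming metrics. Put $\tilde x_{ij}(a)=(e_{ij}(a),x_{ij}(a))$ for $a\in\bar R$. Let $U^+$ and $U^-$ be generated by these elements for $i<j$ and $i>j$ respectively. By the Steinberg relations, each element of $U^\pm$ is a product of one factor for each pair $(i,j)$, taken in a fixed order. So $U^\pm$ is internal and injects into $\GL_N(\bar R)$.

Let $D$ be the group of pairs $(\delta,h)$, where $\delta=\diag(\delta_1,\ldots,\delta_N)$ is invertible and
\begin{equation}\label{DiagEqn}
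hx_{ij}(a)h^{-1}=x_{ij}(\delta_ia\delta_j^{-1})\qquad\text{for all }i\neq j\text{ and }a\in\bar R.
\end{equation}
Put $\bar G=\langle U^+,U^-,D\rangle$.

\begin{lem}\label{GroupLem}
We have $\bar G=U^+U^-U^+D$. This group is internal, and its distinct elements are at distance $1$.
\end{lem}

\begin{proof}
For the first claim we use Tavgen's rank reduction \cite{Ta}. The set $U^+U^-U^+D$ is stable under left multiplication by $U^+$ and $D$. It suffices to show that it is also stable under each group $G_i$ generated by $Y^+=\tilde x_{i,i+1}(\bar R)$ and $Y^-=\tilde x_{i+1,i}(\bar R)$. Write $U^\pm=Y^\pm W^\pm$, where $W^\pm$ is generated by the remaining root subgroups. Both $G_i$ and $D$ normalize $W^\pm$, so $U^+U^-U^+=Y^+Y^-Y^+W^+W^-W^+$, and it is enough to show that $G_i\subseteq Y^+Y^-Y^+D$.

Finite rings have stable rank one \cite{Ba}, and hence so does $\bar R$: if $\bar Rp+\bar Rq=\bar R$, then $p+cq$ is a unit for some $c$. Given $g\in G_i$, we can therefore multiply on the left by elements of $Y^+$, $Y^-$ and $Y^+$ in turn, so as to make the upper left entry of its $2\times2$ block a unit, clear the lower left entry, and clear the upper right entry. The result is some $(\delta,h)\in G_i$ with $\delta$ diagonal. For $k\neq i,i+1$, the group $G_i$ normalizes $\tilde x_{ik}(\bar R)\tilde x_{i+1,k}(\bar R)$ and $\tilde x_{ki}(\bar R)\tilde x_{k,i+1}(\bar R)$, which inject into $\GL_N(\bar R)$. So (\ref{DiagEqn}) holds for these root subgroups. They generate all the others by commutators, so $(\delta,h)\in D$.

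Next we show that $D$, and hence $\bar G$, is internal. For $\delta$ diagonal and $g\in\cS$, let
\[
\Delta(\delta,g)=\max_{i\neq j,\ \theta\in\Theta}d\big(gx_{ij}(\theta)g^{-1},x_{ij}(\delta_i\theta\delta_j^{-1})\big).
\]
The elements $x_{ij}(\delta_ia\delta_j^{-1})$ satisfy the Steinberg relations, so they define a homomorphism $\rho_1:\St_N(A)\to\cS$. If $\Delta(\delta,g)$ is small, Lemma \ref{AverageLem} (i) gives $h$ within $C\Delta(\delta,g)$ of $g$ such that (\ref{DiagEqn}) holds for $a\in A$. Apply Proposition \ref{UniqueProp}, with $u_s=h\sigma(s)h^{-1}$, to
\[
v\mapsto h\alpha_{i,T}(v)h^{-1}\qquad\text{and}\qquad v\mapsto\prod_{l\in T}x_{il}(\delta_iv_l\delta_l^{-1}).
\]
This gives $(\delta,h)\in D$. Thus $D$ is the zero set of $\Delta$, and Lemma \ref{InternalLem} applies.

Finally, let $(1,h)=u_1u^-u_2(\delta,h')$ with $u_1,u_2\in U^+$, $u^-\in U^-$ and $(\delta,h')\in D$. The matrix of $u^-$ is then upper triangular, so $u^-=1$. Hence $\delta=1$ and $u_1u_2=1$. So $h=h'$ commutes with the image of $\sigma$, and is trivial or has $|h|=1$.
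\end{proof}

\begin{proof}[Proof of Theorem \ref{ELThm}]
By Lemmas \ref{GroupLem} and \ref{DiscreteLem}, $\bar G$ is an ultraproduct of finite groups $\bar G_n$, and the projection $\bar G\to\cS$ is induced by maps $f_n:\bar G_n\to\Sym(X_n)$ as in Theorem \ref{BCThm}. That theorem replaces them by actions on sets with $o(|X_n|)$ more points.

The kernel of $A\to R$ lies in $I$, so $e_{ij}(a)\mapsto\tilde x_{ij}(a)$ defines a homomorphism $\EL_N(R)\to\bar G$. Represent the images of the generators by sequences in the $\bar G_n$. Any finite set of relators then holds in $\bar G_n$ for most $n$. The actions of the $\bar G_n$ are therefore solutions to it, and they are flexibly close to the given almost-action.
\end{proof}

\section{Wreath products}\label{WreathSect}

To prove both parts of Theorem \ref{MainThm} together, we carry along a finite group $B$ with an automorphism $\varphi$. For part (i) the group $B$ is trivial. For a group $K$ put
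\[
\Lambda_r(B,K)=\big\langle B,K,t\ \big|\ tbt^{-1}=\varphi(b),\ [B,K]=1,\ [K,t^jKt^{-j}]=1\ (1\leq j\leq r)\big\rangle.
\]
Let $K_j=t^jKt^{-j}$, and for an interval $I$ of integers let $K_I=\langle K_j:j\in I\rangle$.

A $(B\times K^{r+1})$-set $Y$ gives two $(B\times K^r)$-sets. The set $Y^-$ is obtained by forgetting the last copy of $K$. The set $Y^+$ is obtained by forgetting the first copy and letting $b\in B$ act as $\varphi(b)$. An action of $\Lambda_r(B,K)$ is the same thing as a $(B\times K^{r+1})$-set $Y$ with an isomorphism $t:Y^-\to Y^+$. We often use cancellation: for finite sets with a group action, $X\sqcup W\cong X'\sqcup W$ implies $X\cong X'$.

\begin{propn}\label{HNNProp}
Let $K$ be Kazhdan, with Kazhdan cover $\tilde K$. Suppose that $\varphi^r=1$ and that $B\times K^{12r+1}$ is flexibly locally stable. Then every almost-action $(X_n)$ of $\Lambda_{12r}(B,K)$ is close to a sequence of actions of $\Lambda_r(B,\tilde K)$ on the same sets.
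\end{propn}

\begin{proof}
Put $\ell=12r$. If $|X_n|$ is bounded, then any finite set of relators holds exactly for most $n$. So assume $|X_n|\to\infty$. We omit the index $n$.

\emph{Step 1: an action of $\Lambda_\ell(B,\tilde K)$ on a slightly larger set.} By hypothesis, after adding $o(|X|)$ points and changing $o(|X|)$ values, we have an action of the finitely presented group $B\times\tilde K^{\ell+1}$ on a set $Y$. The permutation $t$ nearly intertwines $Y^-$ and $Y^+$ on generators. Project its matrix onto the invariant vectors of $\ell^2(Y^-\times Y^+)$, and keep the entries exceeding $1/2$. By (\ref{TEqn}) this gives an isomorphism $t_0:Y^-\setminus U\to Y^+\setminus U'$ which agrees with $t$ on all but $o(|X|)$ points. We extend it by adding more points, in the manner of \cite{LL}.

The multiplicities in $Y$ of a transitive $B$-set and of its twist by $\varphi$ differ by at most $|U|$. Adding $o(|X|)$ points on which $\tilde K^{\ell+1}$ acts trivially, we make these multiplicities constant along $\varphi$-orbits. We include the new points in both $U$ and $U'$. Then $U\cong U'$ as $B$-sets, by cancellation. Write $U_0$ for this $B$-set with $\tilde K^\ell$ acting trivially.

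Describe $U'$ by its commuting actions $(\beta;c_1,\ldots,c_\ell)$ of $B$ and of the copies of $\tilde K$, and let $c_j$ be trivial for $j>\ell$. For $1\leq j\leq\ell$, let $W_j$ be a copy of $U'$ with the actions $(\beta\varphi^{j-1};c_j,\ldots,c_{j+\ell})$. Then
\[
W_1^-\cong U',\qquad W_j^+\cong W_{j+1}^-,\qquad W_\ell^+\cong U_0.
\]
So $W=\bigsqcup W_j$ satisfies $W^-\sqcup U_0\cong W^+\sqcup U'$. The same construction for $U$, with the trivial actions placed first, gives $V$ with $V^-\sqcup U\cong V^+\sqcup U_0$. By cancellation,
\[
U\sqcup V^-\sqcup W^-\cong U'\sqcup V^+\sqcup W^+.
\]
Hence $t_0$ extends over $Y\sqcup V\sqcup W$, which has only $2\ell|U|$ new points. Rename this $\Lambda_\ell(B,\tilde K)$-set $Y$, and put $e=|Y|-|X|=o(|X|)$.

\emph{Step 2: many orbits are small.} Let $G_1,G_2,G_3$ be the groups $\tilde K_I$ for three disjoint intervals $I\subseteq[0,\ell]$ of $4r$ integers each. They commute with one another and are conjugate. Fix $\eta>0$, and suppose that a point $y$ satisfies $|G_iy|\geq\eta|Y|$ for $i=1,2,3$. Each $G_i$ then has at most $1/\eta$ orbits on $O=G_1G_2G_3y$. Let $G_1^0\leq G_1$ be the subgroup preserving each $G_2$-orbit and each $G_3$-orbit in $O$. Its index is bounded in terms of $\eta$. For $a,b\in G_1^0$ and $x\in O$, write $ax=a'x$ and $bx=b'x$ with $a'\in G_2$ and $b'\in G_3$. Then
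\[
abx=b'a'x=a'b'x=bax,
\]
so $G_1^0$ acts on $O$ through an abelian group. The Kazhdan group $\tilde K^{4r}$ has finitely many subgroups of each index, and each has finite abelianization. Thus $|G_1y|$ is bounded independently of $n$, which is impossible for most $n$.

So every point lies in an orbit of size less than $\eta|Y|$ for some $G_i$. By conjugacy, at least a third of the points lie in such orbits of $\tilde K_{[1-2r,2r]}$. As $\eta$ is arbitrary and $B$ is finite, there is a subset $\Phi\subseteq Y$, invariant under $B$ and $\tilde K_{[1-2r,2r]}$, with $e\leq|\Phi|=o(|X|)$.

\emph{Step 3: removing points.} Put
\[
\Phi'=\bigcup_{0\leq j<r}t^j\Phi,\qquad\Psi=\bigcup_{0\leq j\leq r}t^{-j}\Phi'.
\]
Both sets are $B$-invariant. The set $\Phi'$ is invariant under $\tilde K_{[-r,2r]}$, so $\Psi$ is invariant under $\tilde K_{[-r,r]}$. Change the action of $\tilde K=\tilde K_0$ by making it trivial on $\Psi$, and leave $B$ and $t$ unchanged. The effect on $\tilde K_j$ is to make it trivial on $t^j\Psi$. For $1\leq j\leq r$, both $\Psi$ and $t^j\Psi$ were invariant under $\tilde K_0$ and $\tilde K_j$, so these two groups still commute. We thus have an action of $\Lambda_r(B,\tilde K)$ in which $\tilde K_{[0,r]}$ fixes $\Phi'$ pointwise.

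Since $\varphi^r=1$, the $B$-set $\Phi'$ contains a copy of every twist of $\Phi$ by a power of $\varphi$. Hence it contains a $B$-subset $\Phi_0$ which is isomorphic to its own twist and has $|\Phi_0|\geq|\Phi|\geq e$. Delete $\Phi_0$, and call the remaining $(B\times\tilde K^{r+1})$-set $Y_0$. As $\Phi_0^-\cong\Phi_0^+$, cancellation gives $Y_0^-\cong Y_0^+$. By cancellation again, the isomorphism $t:Y_0^-\setminus t^{-1}\Phi_0\to Y_0^+\setminus t\Phi_0$ extends to all of $Y_0$. Finally add $|\Phi_0|-e$ fixed points. The result is a $\Lambda_r(B,\tilde K)$-set of size $|X|$, and it differs from $X$ in $o(|X|)$ places.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WreathThm}]
Let $K=\EL_N(R)$. Each power $K^k=\EL_N(R^k)$ is flexibly locally stable, by Theorem \ref{ELThm}. Any finite set of relators of $K\wr\Z$ holds in $\Lambda_r(1,\tilde K)$ for some $r$ and some Kazhdan cover $\tilde K$. An almost-action of $K\wr\Z$ is also one of $\Lambda_{12r}(1,K)$, so Proposition \ref{HNNProp} applies.
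\end{proof}

The group $K\wr\Z$ is not residually finite. To obtain residually finite examples we pass to a diagonal product, in the manner of B.~H.~Neumann \cite{Ne}.

\begin{thm}\label{RFThm}
Let $N\geq N_0$ and let $R$ be a finitely generated residually finite $\Ft$-algebra. Then $K=\EL_N(R)$ embeds in a finitely generated residually finite locally stable group.
\end{thm}

\begin{proof}
Let $R_k$ be the quotients of $R$ by a decreasing sequence of finite-index ideals with zero intersection. Put $Q_k=\EL_N(R_k)$ and $p_k=13^k$. Embed $K$ in $\prod_kQ_k\wr(\Z/p_k)$, using coordinate $0$ in every factor. Let $t$ be the shift in every factor, and let $\Gamma=\langle K,t\rangle$. This group is residually finite.

The commutators of $K$ with $t^{p_j}Kt^{-p_j}$ are trivial in the factors $k>j$. In the factor $j$ they generate the perfect group $Q_j$ at coordinate $0$. By induction, $\Gamma$ contains $B_j=\prod_{k\leq j}Q_k^{p_k}$. Write $g\in K$ as $b_j(g)g'$, where $b_j(g)\in B_j$ and $g'$ is trivial in the first $j$ factors. Put $r=p_j$, and let $\varphi$ be conjugation by $t$ on $B_j$, so that $\varphi^r=1$. Since $12r<p_{j+1}$, the assignment $g\mapsto g'$ extends to a homomorphism $\Lambda_{12r}(B_j,K)\to\Gamma$ fixing $B_j$ and $t$. Each group $B_j\times K^k$ is $\EL_N$ of a finitely generated $\Ft$-algebra. So by Theorem \ref{ELThm} and Proposition \ref{HNNProp}, every almost-action of $\Gamma$ is close to actions of $\Lambda_r(B_j,\tilde K)$, in which a generator $s$ of $K$ is represented by $b_j(s)s$.

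It remains to see that a given finite set $\cR_0$ of relators of $\Gamma$ holds for these elements, for suitable $j$ and $\tilde K$. The words in $\cR_0$ are trivial in every $Q_k\wr(\Z/p_k)$, and hence in $K\wr\Z$. So they are trivial in $\Lambda_r(1,\tilde K)$ once $j$ is large and $\tilde K$ has enough relators. They have exponent sum zero in $t$ and are trivial in the first $j$ factors, so they are also trivial in $B_j\rtimes\Z$. Finally, $\Lambda_r(B_j,\tilde K)=B_j\rtimes\Lambda_r(1,\tilde K)$ embeds in $(B_j\rtimes\Z)\times\Lambda_r(1,\tilde K)$, with $b_j(s)s\mapsto(b_j(s),s)$ and $t\mapsto(t,t)$.
\end{proof}

\section{Embedding theorems}\label{EmbedSect}

We use a variant of the embedding of Neumann and Neumann \cite{NN}.

\begin{lem}\label{NNLem}
Every countable LEF group $H$ embeds in the derived subgroup of a finitely generated LEF group $L$. If $H$ is residually finite, then $L$ may be chosen residually finite.
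\end{lem}

\begin{proof}
Every permutation is conjugate to its inverse. Hence the sum of two copies of the regular representation of a finite group $Q$ takes values in the set of commutators of $\Sym(2|Q|)$. So we may embed $H=\{h_1,h_2,\ldots\}$ in an ultraproduct of finite groups $Q_n$ in such a way that $h_i=[b_{2i-1},b_{2i}]$, for some elements $b_k=(b_{k,n})$ of the ultraproduct.

In $Q_n\wr(\Z/2^{n+2})$ let $t_n$ be the shift. Let $f_n$ take the value $b_{k,n}$ at $2^k$ for $1\leq k\leq n$, and the value $1$ elsewhere. Let $L$ be generated by $(t_n)$ and $(f_n)$ in the ultraproduct of these finite groups; it is LEF. For $k\neq l$, the translates of $f_n$ by $-2^k$ and $-2^l$ have supports meeting at most in $0$. Their commutator is $[b_{k,n},b_{l,n}]$ at coordinate $0$. Thus $[L,L]$ contains a copy of $H$.

If $H$ is residually finite, we may assume it is finitely generated, by Wilson's theorem \cite{Wil}. Embed it in a Cartesian product of finite groups so that each generator is a commutator, and let $L$ be generated by the entries of these commutators.
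\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The ``if'' direction of (i) follows from \cite[Lemma 2.15]{Br}, and that of (ii) is clear. For the converses, take $L$ as in Lemma \ref{NNLem}, and put $R=\Ft[L]$ and $K=\EL_{N_0}(R)$. By Whitehead's lemma, $g\mapsto\diag(g,1,\ldots,1)$ embeds $[L,L]$, and hence $H$, in $K$. If $L$ is residually finite then so is $R$, and (ii) follows from Theorem \ref{RFThm}.

In general $L$ embeds in an ultraproduct of finite groups $L_n$. Then $K$ embeds in the ultraproduct of the groups $\GL_{N_0}(\Ft[L_n])$, so it is LEF. Therefore $\Gamma=K\wr\Z$ is LEF \cite{VG}, and in particular sofic. It is locally stable by Theorem \ref{WreathThm}. In a finite quotient of $\Gamma$ the shift has finite order, so the image of $K$ is abelian. As $K$ is nontrivial and perfect, $\Gamma$ is not residually finite, and so is not weakly stable.

Finally, let $k_1,\ldots,k_p$ generate $K$, and let $f\in\Gamma$ take the value $k_i$ at $2^i$ and $1$ elsewhere. As in Lemma \ref{NNLem}, the group $\langle f,t\rangle$ contains each $[k_i,k_j]$ at coordinate $0$. Translates of $f$ act on that coordinate by conjugation by the $k_i$. So $\langle f,t\rangle$ contains $[K,K]=K$, and equals $\Gamma$.
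\end{proof}

\begin{proof}[Proof of Theorem \ref{ObstrThm}]
Let $H$ be a Kazhdan subgroup of a sofic weakly stable group $\Gamma=F/\mathcal{N}$. Fix a Kazhdan cover $\tilde H$ of $H$, and words in $F$ representing its generators. Let $\mathcal{C}_k$ be the set of finite quotients of $F$ whose kernel agrees with $\mathcal{N}$ on the ball of radius $k$. For large $k$, the chosen words define a homomorphism $\tilde H\to Q$ for every $Q\in\mathcal{C}_k$.

Let $\epsilon>0$. For large $k$, the regular action of every $Q\in\mathcal{C}_k$ is $\epsilon$-close on generators to an action of $\Gamma$, since a sequence of counterexamples would contradict weak stability. We then have two actions of $\tilde H$ on $Q$, the second of which factors through $H$. Apply (\ref{TEqn}) to the identity matrix in $\ell^2(Q\times Q)$. If $\epsilon$ is small in terms of $\tilde H$ and the chosen words, then the two actions of every element of $\tilde H$ agree on at least half of $Q$. Fix such $\epsilon$ and $k$.

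An element of $\tilde H$ which is trivial in $H$ now has a fixed point in the regular action of each $Q\in\mathcal{C}_k$, and so is trivial in $Q$. An element which is nontrivial in $H$ survives in some $Q\in\mathcal{C}_k$, because $\Gamma$ is residually finite. Hence $H$ is determined by the rank of $F$, the chosen words, the number $k$, and the intersection of $\mathcal{N}$ with the ball of radius $k$. There are only countably many such data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
There is a continuum of two-generated residually finite groups $L$ \cite{Ne}. The groups $\EL_3(\Ft[L])$ are residually finite and Kazhdan. With their standard generators they determine $L$, since a word $w$ is trivial in $L$ if and only if $e_{12}(w-1)=1$. A countable group has only countably many finite generating tuples, so these groups fall into a continuum of isomorphism types. By Theorem \ref{ObstrThm}, all but countably many of them embed in no finitely generated sofic weakly stable group. Embed each of those by Theorem \ref{MainThm} (ii). Each ambient group contains only countably many of them, so there is a continuum of nonisomorphic ambient groups.
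\end{proof}

\section{Concluding remarks}

Theorem \ref{MainThm} determines the subgroups of sofic locally stable groups, but the ambient groups we construct all map onto $\Z$ and contain infinite Kazhdan groups. The continuum in \cite{Br} consists of simple amenable groups, and our method does not decide whether either feature can be kept.

\begin{qu}
Does every countable LEF group embed in a finitely generated simple LEF locally stable group? Does every countable amenable LEF group embed in a finitely generated amenable locally stable group?
\end{qu}

We worked in characteristic two because this suffices for the embedding theorem, and we made no attempt to minimize $N_0$.

\begin{qu}
Is $\EL_N(R)\wr\Z$ locally stable for every finitely generated ring $R$ and every $N\geq3$?
\end{qu}

\end{document}
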